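\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{\bf Five items suffice: A global identifiability theorem for item response models with guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-parameter logistic (3PL) model with normally distributed ability is a standard tool for calibrating multiple-choice tests. We prove that its parameters are determined by the distribution of the responses. There are three main results. (1) With five or more items, the model is identifiable at every parameter value and its Fisher information is everywhere nonsingular. The same holds for the normal ogive model. If one guessing parameter is known, the exact number of items required is four, and if all items share a guessing parameter, it is three. (2) These statements follow from an inequality for three items: when the one-item and two-item margins are held fixed, more guessing strictly lowers the probability of failing all three. (3) Posterior distributions and maximum likelihood estimators converge at the $\sqrt n$ rate without bounds on the parameter space, also when the items form unknown clusters of size at least five. The unrestricted model is not identifiable with three or fewer items, so four is the only test length left open.
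\end{abstract}

\section{Introduction}\label{sec:intro}

Item response theory (IRT) explains the answers of an examinee by a latent ability and a few parameters for each item. On a multiple-choice test even a weak examinee can answer correctly, and the three-parameter logistic model \citep[3PL;][]{birnbaum1968} therefore gives each item a guessing parameter in addition to its difficulty and discrimination. The model is usually fitted by integrating the ability against a standard normal distribution \citep{bock1981}. Standard errors, test equating and the interpretation of the estimates all presuppose that this marginal model is \emph{identifiable}, that is, that different item parameters give different response distributions. The presupposition is not harmless, since guessing can be traded against the other two parameters and is often poorly estimated \citep{lord1980}.

Earlier work has settled several neighboring questions. \citet{maris2009} showed that the 3PL model is not identifiable when the discriminations are equal and the ability distribution is free. The fixed-effects version, in which each ability is a parameter, was studied by \citet{sanmartin2015} and \citet{wu2016}, and \citet{noventa2024} examined the trade-offs between parameters through knowledge space theory. For an unspecified ability distribution, \citet{douglas2001} and \citet{he2024} proved identifiability in the limit of infinitely many items. \citet{cui2026} recently showed, for models without guessing, that exact identifiability then fails almost everywhere at each finite length, although the ambiguity decays faster than any power of the length. Under normal ability, probit models without guessing can be analyzed through their tetrachoric correlations \citep{fang2021}. The closest result to ours is that of \citet{sanmartin2013}. They identify the model with guessing when the ability distribution is known up to scale, all discriminations are equal, and one guessing parameter is fixed at zero.

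None of these results covers the model that is fitted in practice, which has free discriminations, free guessing parameters and a fixed number of items. We know of no earlier proof that it is identifiable on its whole parameter space, for any test length. The gap also limits Bayesian theory. \citet{pan2022} cluster the items of a test, model examinee heterogeneity within each cluster, and derive posterior contraction from the identifiability of binomial mixtures \citep{teicher1963}. Their kernel treats the items of a cluster as interchangeable, and they name the 2PL and 3PL models as directions for extension. Such an extension requires both global and first-order identifiability of the kernel.

We prove both properties for every test with at least five items. No parameter values are excluded, in contrast with generic identifiability in the sense of \citet{allman2009}. The items may be identical, arbitrarily easy or hard, and arbitrarily flat or steep. The proof shows that three guessing parameters cannot all move in the same direction without changing the response distribution. Among any five numbers, three are nonnegative or three are nonpositive, and this is the source of the number five. We use classical tools: the sign-change comparisons of \citet{karlin1963}, integration by parts against a Stein kernel \citep{stein1986}, and an analogue of the three-indicator argument of factor analysis \citep{anderson1956}. The new ingredient is the three-item inequality, Theorem~\ref{thm:three}.

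Section~\ref{sec:motivation} introduces the model and explains the idea. Section~\ref{sec:results} states the identifiability results, and Section~\ref{sec:bayes} gives their consequences for estimation. Section~\ref{sec:discussion} discusses what remains open. All proofs are in the Supplementary File that follows it.

\section{Motivation}\label{sec:motivation}

Consider a test with $D$ items, and let $X_j$ equal $1$ if item $j$ is answered correctly and $0$ otherwise. The model is
\begin{equation}\label{eq:model}
\begin{split}
&\theta\sim N(0,1),\\
&X_j\mid\theta\ \stackrel{ind}{\sim}\ \text{Bernoulli}\big(c_j+(1-c_j)F\{a_j(\theta-b_j)\}\big),\qquad j=1,\ldots,D,
\end{split}
\end{equation}
with discrimination $a_j>0$, difficulty $b_j\in\R$ and guessing parameter $c_j\in[0,1)$. The link $F$ is fixed throughout. It is either the logistic function $F(u)=1/(1+e^{-u})$, which gives the 3PL model, or the standard normal distribution function $\Phi$, which gives the three-parameter normal ogive model. We write $\eta=(a_j,b_j,c_j)_{j\le D}$ and denote the law of $(X_1,\ldots,X_D)$ by $P_\eta$.

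Suppose that two analysts study the same three items, and that the second believes in more guessing on each item than the first. The second analyst can try to reproduce the three success rates by changing the difficulties, and the three pairwise associations by changing the discriminations. This uses six of the seven degrees of freedom of a $2\times2\times2$ table. The seventh is the probability of failing all three items. We show that the second analyst always predicts a strictly smaller value for it, so the two cannot both be right.

Now let the analysts fit five items and obtain the same response distribution. One of them has guessing parameters at least as large as the other's on three of the items, and so they must agree on these three. Any other item can be grouped with two of the three, and then they must agree on that item as well.

\section{Identifiability results}\label{sec:results}

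\subsection{Notations}\label{sec:notations}

The symbol $\E$ denotes expectation over $\theta\sim N(0,1)$, and $\phi$ is the standard normal density. Inequalities between vectors are coordinatewise. For an item with parameters $(a,b,c)$, let
\[
q(\theta)=1-F\{a(\theta-b)\},\qquad m=\E q,\qquad r=q/m .
\]
Since $\partial m/\partial b>0$, the map $(a,b)\mapsto(a,m)$ is a diffeomorphism onto $\X=(0,\infty)\times(0,1)$. We call $x=(a,m)$ the \emph{shape} of the item and write $q_x$ and $r_x$ when needed.

We also allow infinite discrimination, by setting $q_{(\infty,m)}(\theta)=1\{\theta<\Phi^{-1}(m)\}$, and we let $\overline\X=(0,\infty]\times(0,1)$. Shapes in $\X$ are called \emph{finite}. An \emph{extended parameter} gives each item a shape in $\overline\X$ and a guessing parameter in $[0,1)$. Its response law is defined by $P(X_j=0\mid\theta)=(1-c_j)q_j(\theta)$. The word \emph{parameter} on its own means that all shapes are finite.

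For a set $S$ of items, define
\begin{equation}\label{eq:MN}
M_S=P_\eta(X_j=0\text{ for all }j\in S),\qquad
N_S=\frac{M_S}{\prod_{j\in S}M_j}=\E\prod_{j\in S}r_j .
\end{equation}
Ratios of failure probabilities also underlie the analysis of \citet{sanmartin2013}. The $N_S$ are determined by $P_\eta$ and depend only on the shapes. Moreover, $M_j=(1-c_j)m_j$. When $M_j$ is held fixed, increasing $c_j$ is therefore the same as increasing $m_j$. For a triple of shapes $z=(z_1,z_2,z_3)$, we put
\[
\mathbf m(z)=(m_1,m_2,m_3),\qquad \mathbf N(z)=(N_{12},N_{13},N_{23}),\qquad \Psi(z)=(\mathbf m(z),\mathbf N(z)).
\]

\subsection{Main results}\label{sec:main}

We begin with the first-order form of the comparison in Section~\ref{sec:motivation}.

\begin{lemma}\label{lem:first}
The map $\Psi$ is injective on $\overline\X^3$, and it restricts to a diffeomorphism from $\X^3$ onto an open set $U\subset\R^6$. Regarded as a function on $U$, the ratio $N_{123}$ satisfies
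\[
\frac{\partial N_{123}}{\partial m_j}<0,\qquad j=1,2,3 .
\]
\end{lemma}

Lemma~\ref{lem:first} does not by itself compare two distant parameters. A path that increases $\mathbf m$ with $\mathbf N$ fixed may leave $U$, because a discrimination may become infinite along the way. The next theorem shows that the comparison holds nevertheless.

\begin{theorem}[Three-item inequality]\label{thm:three}
Let $\eta$ and $\tilde\eta$ be extended parameters for three items, at least one of which has only finite shapes. Suppose that $P_\eta$ and $P_{\tilde\eta}$ have the same one-item and two-item margins, and that $c_j\le\tilde c_j$ for $j=1,2,3$. Then
\[
P_\eta(X_1=X_2=X_3=0)\ \ge\ P_{\tilde\eta}(X_1=X_2=X_3=0),
\]
with equality only if $\eta=\tilde\eta$.
\end{theorem}

This leads to our main result.

\begin{theorem}[Global identifiability]\label{thm:ident}
Consider model \eqref{eq:model} in any of the following settings:
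\begin{enumerate}
\item[(i)] $D\ge5$, with no restriction on the parameters;
\item[(ii)] $D\ge4$, with $c_1$ known;
\item[(iii)] $D\ge3$, with $c_1=\cdots=c_D$ and the common value unknown.
\end{enumerate}
If $P_\eta=P_{\tilde\eta}$, then $\eta=\tilde\eta$. This remains true when $\tilde\eta$ is an extended parameter. At every $\eta$, the derivative of $\eta\mapsto P_\eta$ with respect to the free parameters is injective, and the Fisher information matrix is positive definite.

The bounds on $D$ in (ii) and (iii) cannot be lowered, and the unrestricted model is not identifiable for $D\le3$.
\end{theorem}

Theorem~\ref{thm:ident} shows that no anchor item and no constraint on the guessing parameters is needed once the test has five items. The proof uses only margins of at most three items. Identifiability passes to submodels, so under normal ability and $D\ge5$ the zero constraint of \citet{sanmartin2013} can be dropped. In setting (iii) with $D=3$, there are seven parameters and seven free cell probabilities, and the map between them is globally one-to-one.

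\section{Bayesian inference}\label{sec:bayes}

We state the consequences for estimation in a clustered model of the type considered by \citet{pan2022}, with \eqref{eq:model} in place of their binomial mixture. Let $\C$ be a partition of the items. Each examinee has an independent standard normal ability for each cluster, and the items of a cluster follow \eqref{eq:model} with that ability. An examinee may thus be strong on one type of question and weak on another. Denote the response law by $P_{\C,\eta}$. The ordinary model is the case of one cluster. We use two assumptions.
\begin{enumerate}
\item[(A1)] The response vectors of $n$ examinees are independent draws from $P_0=P_{\C_0,\eta_0}$, and each cluster of $\C_0$ has at least five items.
\item[(A2)] The prior $\Pi$ on $(\C,\eta)$ gives positive mass to $\C_0$. Given $\C_0$, it has a Lebesgue density for $\eta$ that is continuous and positive at $\eta_0$.
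\end{enumerate}
Competing partitions may have clusters of any size, and the prior need not have bounded support. The test length $D$ is fixed.

\begin{theorem}\label{thm:est}
Assume (A1).
\begin{enumerate}
\item[(i)] There are $\epsilon,L>0$, depending on $P_0$, such that every $(\C,\eta)$ with $\|P_{\C,\eta}-P_0\|_1\le\epsilon$ satisfies
\[
\C=\C_0\quad\text{and}\quad\|\eta-\eta_0\|_2\le L\|P_{\C,\eta}-P_0\|_1 .
\]
\item[(ii)] If (A2) also holds, then for every sequence $\rho_n\to\infty$,
\[
\Pi\big(\C=\C_0,\ \|\eta-\eta_0\|_2\le\rho_n/\sqrt n\ \big|\ \text{data}\big)\to1\quad\text{in probability}.
\]
\item[(iii)] With probability tending to one, the likelihood attains its maximum over all $(\C,\eta)$, and every maximizer has $\hat\C=\C_0$. Moreover, $\hat\eta-\eta_0=O_P(n^{-1/2})$. If all true guessing parameters are positive, $\sqrt n(\hat\eta-\eta_0)$ converges in law to a centered normal vector whose covariance is the inverse Fisher information.
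\end{enumerate}
\end{theorem}

Part (i) is an inverse bound of the kind used for mixture models \citep{wei2022}. It needs no compactness assumption because Theorem~\ref{thm:ident} also excludes competitors with infinite discrimination. In particular, under a correct model the probability that a discrimination estimate diverges tends to zero.

\section{Discussion}\label{sec:discussion}

We have shown that the normal-ability 3PL model is identifiable, with nonsingular information, on every test of five or more items. Difficulties in estimating guessing parameters on such tests are therefore a matter of how much information the sample carries. Our results give no uniform lower bound on that information, and the constant $L$ in Theorem~\ref{thm:est} may be very large, for example when an item is so easy that few examinees need to guess.

We have not decided whether the unrestricted model is identifiable with exactly four items. By the proof of Theorem~\ref{thm:ident}, a counterexample would have to increase two guessing parameters strictly and decrease the other two strictly. The four-parameter model, which adds an upper asymptote, also needs a further idea, because the convexity used in Step~3 of Section~\ref{sec:pf-first} can fail there. Finally, some assumption on the ability distribution is unavoidable \citep{maris2009,cui2026}. Apart from full support and integrability, normality enters our argument only through Lemma~\ref{lem:velocity}, which concerns a single item. Verifying that lemma for other ability distributions would extend the theory to them.

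\appendix
\section{Supplementary File: Proofs}

We use the following properties of the two links. Both satisfy $F(-u)=1-F(u)$ and have a positive, smooth, log-concave density. The Mills ratio $R=(1-F)/F'$ is strictly decreasing and strictly convex, because $R(u)=1+e^{-u}$ for the logistic link and $R(u)=\int_0^\infty e^{-us-s^2/2}\,ds$ for the normal link.

For compactness arguments we also set $q_{(0,m)}\equiv m$ and $q_{(a,1)}\equiv1$. In both cases $r\equiv1$. The map $(a,m)\mapsto q_{(a,m)}$ is then continuous from $[0,\infty]\times(0,1]$ to $L^1(\phi)$. At $m=1$ this follows from $\E|1-q|=1-m$. Suppose instead that $(a_n,m_n)\to(a,m)$ with $m<1$. Then $a_nb_n$ stays bounded if $a<\infty$, and $b_n$ stays bounded if $a=\infty$, since otherwise $m_n$ would approach $0$ or $1$ along a subsequence. By dominated convergence, every subsequence has a further subsequence converging to a curve with discrimination $a$ and mean $m$, which is $q_{(a,m)}$. As $0\le q\le1$, each $N_S$ is continuous on this enlarged set.

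\subsection{Auxiliary lemmas}

For two shapes, write $N(x,y)=\E r_xr_y$.

\begin{lemma}\label{lem:pair}
Let $y\in\overline\X$.
\begin{enumerate}
\item[(a)] For fixed $m\in(0,1)$, $N((a,m),y)$ is strictly increasing in $a\in[0,\infty]$. In particular, $N(x,y)>1$ for all $x\in\overline\X$.
\item[(b)] For fixed $a\in(0,\infty]$, $N((a,m),y)$ is nonincreasing in $m\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a nonzero finite measure $\nu$ with $r_y(\theta)=\nu((\theta,\infty))$ almost everywhere. By Fubini's theorem,
\[
N(x,y)-N(\tilde x,y)=\int H\,d\nu,\qquad H(\theta)=\int_{-\infty}^\theta(r_x-r_{\tilde x})\phi,
\]
and $H(\pm\infty)=0$. If $x=(a,m)$ and $\tilde x=(\tilde a,m)$ with $a>\tilde a$, the two curves cross exactly once, and $r_x-r_{\tilde x}$ is first positive and then negative. Hence $H>0$ on $\R$, which proves (a).

Now let $x=(a,m)$ and $\tilde x=(a,\tilde m)$ with $m<\tilde m$. If $a<\infty$, then $b<\tilde b$, and $q_x/q_{\tilde x}$ is decreasing because $R$ is decreasing. So again $H>0$. If $a=\infty$, then $H=\min(\Phi/m,1)-\min(\Phi/\tilde m,1)\ge0$.
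\end{proof}

For a finite shape, define
\[
p=1-q,\qquad w=-q',\qquad \pi=\frac{w\phi}{\E w},\qquad \lambda=\int\theta\,\pi(\theta)\,d\theta,
\]
and
\[
k(\theta)=-(\theta-\lambda)w(\theta),\qquad K(\theta)=\int_{-\infty}^\theta k\phi .
\]
Then $K>0$ on $\R$ and $K(\pm\infty)=0$. For every bounded smooth $Q$ with bounded derivative,
\begin{equation}\label{eq:parts}
\E[kQ]=-\int KQ'\,d\theta .
\end{equation}

\begin{lemma}\label{lem:velocity}
For every finite shape, $K/(q\phi)$ is nondecreasing and $K/(p\phi)$ is nonincreasing.
\end{lemma}

\begin{proof}
The curve $\theta\mapsto p(-\theta)$ is the curve $q$ of the item $(a,-b)$, and the function $K$ of that item is $\theta\mapsto K(-\theta)$. It therefore suffices to prove the first statement.

For the normal link, $\pi$ is a normal density with variance $1/(1+a^2)$, so $K=w\phi/(1+a^2)$. Thus $K/(q\phi)$ is a positive multiple of $1/R\{a(\theta-b)\}$, which is increasing.

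For the logistic link, $w=apq$ and $w'=a(1-2p)w>-aw$. Gaussian integration by parts gives $\lambda=\E w'/\E w>-a$. Put $V=K/(aq\phi)>0$. For $0<\kappa\le1$, let
\[
Z_\kappa=(V-\kappa)q\phi=K/a-\kappa q\phi,
\]
which vanishes at $\pm\infty$. Using $(q\phi)'=-(\theta+ap)q\phi$ and $1/p=1+e^{-a(\theta-b)}$, we find
\[
Z_\kappa'=pq\phi\,\psi_\kappa,\qquad
\psi_\kappa(\theta)=(\kappa-1)\theta+\lambda+\kappa a+\kappa\theta e^{-a(\theta-b)} .
\]
The function $\psi_1$ increases from $-\infty$ on $(-\infty,0]$ and is positive on $[0,\infty)$. So $Z_1$ first decreases and then increases. Hence $Z_1<0$, that is, $V<1$.

Now let $0<\kappa<1$. We have
\[
\psi_\kappa'=\kappa-1+\kappa(1-a\theta)e^{-a(\theta-b)},\qquad
\psi_\kappa''=\kappa a(a\theta-2)e^{-a(\theta-b)} .
\]
So $\psi_\kappa'$ decreases strictly from $+\infty$ on $(-\infty,2/a]$ and is negative on $[1/a,\infty)$. Thus $\psi_\kappa$ first increases and then decreases, and it tends to $-\infty$ at both ends. Since $\int Z_\kappa'=0$, it is positive somewhere, and its signs are $-,+,-$ in that order. It follows that $Z_\kappa$ is negative to the left of some point and positive to the right of it. Therefore $\{V>\kappa\}$ is a right half-line for every $\kappa\in(0,1)$. As $0<V<1$, the function $V$ is nondecreasing.
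\end{proof}

\begin{lemma}\label{lem:convex}
Let $q_1,q_2$ be the curves of two finite shapes, let $t_1,t_2\in(0,1)$, and put $G=(q_1-t_1)(q_2-t_2)$. Let $\pi$ be a positive density with a finite first moment such that $\Cov_\pi(G,\theta)=0$. Then $\Cov_\pi(G,g)>0$ for every strictly convex $\pi$-integrable function $g$.
\end{lemma}

\begin{proof}
Let $q_j(u_j)=t_j$, and assume without loss of generality that $u_1\le u_2$. The function $G$ decreases on $(-\infty,u_1]$, increases on $[u_2,\infty)$, and vanishes at $u_1$ and $u_2$. Between these points,
\[
-G(\theta)=\int_{u_1}^\theta w_1\cdot\int_\theta^{u_2}w_2 .
\]
Each factor is log-concave, because marginals of log-concave functions are log-concave \citep{prekopa1973}. Hence $-G$ is unimodal on $[u_1,u_2]$, and on $\R$ the function $G$ is first nonincreasing and then nondecreasing.

Let $\bar G=\int G\pi$. As $G$ is continuous and not constant, $J=\{G<\bar G\}$ is a nonempty open interval other than $\R$. If $J$ were a half-line with endpoint $u$, then $(G-\bar G)(\theta-u)$ would have constant sign and would be nonzero on $J$. This contradicts $\Cov_\pi(G,\theta)=0$. So $J$ is bounded. Let $\ell$ be the affine function that agrees with $g$ at the two endpoints of $J$. Then $(G-\bar G)(g-\ell)$ is nonnegative on $\R$ and positive on $J$. Its integral against $\pi$ equals $\Cov_\pi(G,g)$.
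\end{proof}

\subsection{Proof of Lemma \ref{lem:first}}\label{sec:pf-first}

\emph{Injectivity.} Suppose that $\Psi(z)=\Psi(\tilde z)$. After relabeling the items and possibly exchanging $z$ and $\tilde z$, we have $a_1\ge\tilde a_1$ and $a_2\ge\tilde a_2$. By Lemma~\ref{lem:pair}(a), equality of $N_{12}$ forces equality in both. Equality of $N_{13}$ then gives $a_3=\tilde a_3$.

\medskip\noindent\emph{Derivatives.} Let a dot denote differentiation along a smooth path of finite shapes. Differentiation under $\E$ is valid, since parameter derivatives of $q$ are locally bounded by polynomials in $|\theta|$. For one item, put $h=m\dot r=\dot q-(\dot m/m)q$. Then
\begin{equation}\label{eq:h}
\E h=0,\qquad h=-wg,\qquad
g(\theta)=\frac{\dot m}{am}\,R\{a(\theta-b)\}+\frac{\dot a}{a}(\theta-b)-\dot b .
\end{equation}
If $\dot m>0$, then $g$ is strictly convex. If $\dot m=0$, then $g$ is affine with $\pi$-mean zero, so $h=\alpha k$ with $\alpha=\dot a/a$. For a set $S$ of items, let
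\[
L_S=\dot N_S\prod_{j\in S}m_j=\sum_{j\in S}\E\Big[h_j\prod_{i\in S\setminus\{j\}}q_i\Big].
\]

\medskip\noindent\emph{Step 1: varying the discriminations.} Suppose that $\dot m_j=0$, so that $h_j=\alpha_jk_j$, for $j=1,2,3$. By \eqref{eq:parts},
\[
L_{ij}=\Gamma_{ij}\alpha_i+\Gamma_{ji}\alpha_j,\qquad \Gamma_{ij}=\int K_iw_j\,d\theta>0 .
\]
The linear map $\alpha\mapsto(L_{12},L_{13},L_{23})$ has determinant
$-(\Gamma_{12}\Gamma_{23}\Gamma_{31}+\Gamma_{21}\Gamma_{13}\Gamma_{32})\neq0$.
Hence $\Psi$ is a local diffeomorphism on $\X^3$. Being injective, it is a diffeomorphism onto an open set $U$. It also follows that there are unique numbers $t_1,t_2,t_3$ such that
\begin{equation}\label{eq:t}
L_{123}=t_3L_{12}+t_2L_{13}+t_1L_{23}\qquad\text{whenever }\dot m_1=\dot m_2=\dot m_3=0 .
\end{equation}

\medskip\noindent\emph{Step 2: each $t_j$ lies in $(0,1)$.} By symmetry, it is enough to treat $t_3$. Choose $\alpha$ with $L_{12}=1$ and $L_{13}=L_{23}=0$, so that $L_{123}=t_3$. The last two equations show that $\alpha_1$ and $\alpha_2$ both have the sign of $-\alpha_3$. The first then gives $\alpha_1,\alpha_2>0>\alpha_3$. We treat the examinees who fail item 3 and those who pass it separately, and in each group we express the change in item 3 as a displacement of ability. Define
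\[
(\omega,v)=\Big(q_3,\ \frac{|\alpha_3|K_3}{q_3\phi}\Big)\qquad\text{or}\qquad
(\omega,v)=\Big(p_3,\ -\frac{|\alpha_3|K_3}{p_3\phi}\Big).
\]
In both cases $v$ is nondecreasing, by Lemma~\ref{lem:velocity}. By \eqref{eq:parts}, $\E[\omega vQ']$ equals $\E[h_3Q]$ in the first case and $-\E[h_3Q]$ in the second. For $j=1,2$, put
\[
f_j=h_j+vq_j'=-w_j\{\alpha_j(\theta-\lambda_j)+v\}.
\]
Taking $Q=q_j$, we see that $\E[\omega f_j]$ equals $L_{j3}$ in the first case and $\E h_j-L_{j3}$ in the second. So $\E[\omega f_j]=0$ in both. Taking $Q=q_1q_2$, we get
\begin{equation}\label{eq:faces}
\E[\omega f_1q_2]+\E[\omega f_2q_1]=
\begin{cases}
L_{123}=t_3&\text{in the first case},\\
L_{12}-L_{123}=1-t_3&\text{in the second case}.
\end{cases}
\end{equation}
The function $\alpha_j(\theta-\lambda_j)+v$ is strictly increasing. Since $\E[\omega f_j]=0$, there is a point $u_j$ such that $f_j$ is positive to its left and negative to its right. Therefore
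\[
\E[\omega f_1q_2]=\E\big[\omega f_1\{q_2-q_2(u_1)\}\big]>0,
\]
and likewise $\E[\omega f_2q_1]>0$. By \eqref{eq:faces}, $0<t_3<1$.

\medskip\noindent\emph{Step 3: varying the means.} Let $G_j=\prod_{i\neq j}(q_i-t_i)$. For an arbitrary path, $\E h_j=0$ gives
\begin{equation}\label{eq:dual}
L_{123}-t_3L_{12}-t_2L_{13}-t_1L_{23}=\sum_{j=1}^3\E[h_jG_j].
\end{equation}
Comparing with \eqref{eq:t}, we obtain $\E[k_jG_j]=0$, which says that $\Cov_{\pi_j}(G_j,\theta)=0$. The function $g_j$ in \eqref{eq:h} has $\pi_j$-mean zero, and its affine part is uncorrelated with $G_j$ under $\pi_j$. Hence
\[
\E[h_jG_j]=-(\E w_j)\Cov_{\pi_j}(G_j,g_j)=-\gamma_j\dot m_j,
\]
where
\[
\gamma_j=\frac{\E w_j}{a_jm_j}\Cov_{\pi_j}\big(G_j,\,R\{a_j(\theta-b_j)\}\big).
\]
The function $R\{a_j(\theta-b_j)\}=a_jq_j/w_j$ is $\pi_j$-integrable and strictly convex. So $\gamma_j>0$, by Step 2 and Lemma~\ref{lem:convex}. Along a path with $\mathbf N$ fixed, \eqref{eq:dual} reads $m_1m_2m_3\dot N_{123}=-\sum_j\gamma_j\dot m_j$. This proves the lemma. \qed

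\subsection{Proof of Theorem \ref{thm:three}}

Let $x$ and $y$ be the triples of shapes of $\eta$ and $\tilde\eta$. By \eqref{eq:MN} and $M_j=(1-c_j)m_j$, the hypotheses give $\mathbf N(x)=\mathbf N(y)$ and $\mathbf m(x)\le\mathbf m(y)$. If $\mathbf m(x)=\mathbf m(y)$, then $x=y$ by Lemma~\ref{lem:first}, and so $\eta=\tilde\eta$. We assume from now on that $\mathbf m(x)\ne\mathbf m(y)$, and we must show that
\begin{equation}\label{eq:goal}
N_{123}(x)>N_{123}(y).
\end{equation}

\medskip\noindent\textbf{Case 1: $y$ is finite.} Consider
\[
Y=\big\{z\in([0,\infty]\times(0,1))^3:\ \mathbf m(x)\le\mathbf m(z)\le\mathbf m(y),\ \mathbf N(z)=\mathbf N(y)\big\}.
\]
This set is compact and contains $x$ and $y$. No point of $Y$ has a zero discrimination, since all $N_{ij}(y)>1$. By Lemma~\ref{lem:first}, $\mathbf m$ is injective on $Y$, so it is a homeomorphism from $Y$ onto its image. We show that $y$ is the only minimizer of $N_{123}$ on $Y$, which gives \eqref{eq:goal}.

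Suppose that $z\ne y$ is a minimizer. Then $m_j(z)<m_j(y)$ for some $j$. If $z$ were finite, Lemma~\ref{lem:first} would let us increase this $m_j$ slightly within $Y$ and decrease $N_{123}$. So we may assume that $a_1(z)=\infty$.

\medskip\noindent\emph{Step 1: a family of triples that match $N_{12}$ and $N_{13}$.} Write $m_1=m_1(z)$ and $A_0=a_1(y)<\infty$. For $s\in[0,1]$ and $j=2,3$, let
\[
m_j(s)=(1-s)m_j(z)+s\,m_j(y).
\]
For $A\in[A_0,\infty]$, consider the equation in $a$
\begin{equation}\label{eq:solve}
N\big((A,m_1),(a,m_j(s))\big)=N_{1j}(y).
\end{equation}
By Lemma~\ref{lem:pair}, the left side is strictly increasing in $a$ and equals $1$ at $a=0$. At $a=a_j(y)$ it is at least $N_{1j}(y)$, and strictly larger if $A=\infty$. So \eqref{eq:solve} has a unique solution $a_j(A,s)\in(0,a_j(y)]$, and $a_j(\infty,s)<a_j(y)$. By uniqueness and compactness, the solution is continuous in $(A,s)$.

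Let $z(A,s)$ be the triple with shapes $(A,m_1)$ and $(a_j(A,s),m_j(s))$, $j=2,3$, and put
\[
e(A,s)=N_{23}(z(A,s))-N_{23}(y).
\]
Then $z(A,s)\in Y$ if and only if $e(A,s)=0$. We have $z(\infty,0)=z$, and
\begin{equation}\label{eq:signs}
e(\infty,0)=0,\qquad e(\infty,1)<0,\qquad e(A_0,0)>0 .
\end{equation}
For the second relation, items 2 and 3 of $z(\infty,1)$ have the same means as in $y$ and smaller discriminations. For the third, lowering $A$ from $\infty$ to $A_0$ strictly raises both solutions of \eqref{eq:solve}. The first two relations show that $m_2(s)$ and $m_3(s)$ are not both constant.

\medskip\noindent\emph{Step 2: $N_{123}(z(\infty,s))$ is strictly decreasing in $s$.} Put $b_1=\Phi^{-1}(m_1)$. For $A=\infty$, the left side of \eqref{eq:solve} is $m_1^{-1}\int_{-\infty}^{b_1}r_j\phi$. Its derivative in $a$ is a positive multiple of $K_j(b_1)>0$, so $a_j(\infty,s)$ is smooth in $s$. Define $h_2,h_3$ by \eqref{eq:h} along this path. Then $\int_{-\infty}^{b_1}h_j\phi=0$ for $j=2,3$, and
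\begin{equation}\label{eq:edge}
m_1m_2(s)m_3(s)\,\frac{d}{ds}N_{123}=\int_{-\infty}^{b_1}h_2q_3\phi+\int_{-\infty}^{b_1}h_3q_2\phi .
\end{equation}
If $m_2(s)$ is constant, item 2 does not move and $h_2=0$. Otherwise $g_2$ is strictly convex. Since $\E h_2=0$, the integral of $h_2\phi$ vanishes on each side of $b_1$. So $g_2$ has a zero $u<b_1$ and another zero to the right of $b_1$. By strict convexity, $h_2=-w_2g_2$ is negative on $(-\infty,u)$ and positive on $(u,b_1)$. Thus
\[
\int_{-\infty}^{b_1}h_2q_3\phi=\int_{-\infty}^{b_1}h_2\{q_3-q_3(u)\}\phi<0 .
\]
The same argument applies to item 3. At least one of the two items moves, so \eqref{eq:edge} is negative.

\medskip\noindent\emph{Step 3: a point of $Y$ with a smaller value.} If $e(\infty,s)=0$ for some $s>0$, then $z(\infty,s)\in Y$, and Step 2 contradicts the minimality of $z$. By \eqref{eq:signs} and continuity, therefore, $e(\infty,s)<0$ for all $s\in(0,1]$. Choose $s_0\in(0,1]$ such that $e(A_0,s)>0$ on $[0,s_0]$. For each $s\in(0,s_0]$, the intermediate value theorem gives a finite $A$ with $e(A,s)=0$. We obtain a finite triple $\hat z(s)\in Y$ with
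\[
\mathbf m(\hat z(s))=(m_1,m_2(s),m_3(s)).
\]
The inverse of $\mathbf m$ on $Y$ is continuous, so $\hat z(s)\to z$ as $s\to0$. For $s\in(0,s_0]$, the points $\Psi(\hat z(s))$ form a line segment in $U$. Along it $\mathbf N$ is fixed, no mean decreases, and at least one mean increases. By Lemma~\ref{lem:first}, $N_{123}(\hat z(s))$ is strictly decreasing on $(0,s_0]$. Hence $N_{123}(\hat z(s_0))<N_{123}(z)$, a contradiction. This completes Case 1.

\medskip\noindent\textbf{Case 2: $x$ is finite and $y$ is not.} By Lemma~\ref{lem:first}, a small increase of one mean gives a finite triple $x'$ with
\[
\mathbf N(x')=\mathbf N(y),\qquad \mathbf m(x')\le\mathbf m(y),\qquad N_{123}(x')<N_{123}(x).
\]
Choose finite triples $y^{(n)}\to y$ with $\mathbf m(y^{(n)})=\mathbf m(y)$. Since $U$ is open, the triple $x^{(n)}=\Psi^{-1}(\mathbf m(x'),\mathbf N(y^{(n)}))$ is defined and finite for large $n$, and $x^{(n)}\to x'$. Case 1 gives $N_{123}(x^{(n)})\ge N_{123}(y^{(n)})$. In the limit $N_{123}(x')\ge N_{123}(y)$, and \eqref{eq:goal} follows. \qed

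\subsection{Proof of Theorem \ref{thm:ident}}

Call three items \emph{aligned} for a vector $d\in\R^D$ if the corresponding entries of $d$ are all nonnegative or all nonpositive. An aligned triple exists in each of our settings. If $D\ge5$, this is the pigeonhole principle. If $D\ge4$ and $d_1=0$, take item 1 and two of the items $2,3,4$ whose entries are both nonnegative or both nonpositive. If $D\ge3$ and all entries are equal, take any triple.

Suppose that $P_\eta=P_{\tilde\eta}$, where $\tilde\eta$ may be extended, and let $d_j=\tilde c_j-c_j$. Apply Theorem~\ref{thm:three} to an aligned triple, exchanging $\eta$ and $\tilde\eta$ if necessary. It shows that $\eta$ and $\tilde\eta$ agree on this triple. Any other item forms an aligned triple with two of these three items, because their entries of $d$ vanish. So $\eta=\tilde\eta$.

Next, suppose that a tangent vector $(\dot a_j,\dot m_j,\dot c_j)_{j\le D}$ lies in the kernel of the derivative of $\eta\mapsto P_\eta$. Then all $\dot M_j$ and $\dot N_S$ vanish. In particular, $\dot m_j=\dot c_jm_j/(1-c_j)$. Take a triple that is aligned for $d=\dot c$. On this triple, Lemma~\ref{lem:first} expresses $0=\dot N_S$ as a combination of the three $\dot m_j$ with strictly negative coefficients. So $\dot m_j=\dot c_j=0$ there. Since $\Psi$ is a diffeomorphism, $\dot a_j=0$ there as well. The remaining items are handled as before, and the derivative is injective. Every response pattern $\xi$ has positive probability, so the Fisher information $\sum_\xi\nabla P_\eta(\xi)\nabla P_\eta(\xi)^\top/P_\eta(\xi)$ is positive definite.

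Finally, the three settings have $3D$, $3D-1$ and $2D+1$ free parameters. These numbers exceed $2^D-1$ when $D\le3$, $D\le3$ and $D\le2$, respectively. By invariance of domain, a continuous map from an open subset of a Euclidean space into a Euclidean space of lower dimension is not injective. \qed

\subsection{Proof of Theorem \ref{thm:est}}

\emph{Part (i).} We first show that $P_{\C_n,\eta_n}\to P_0$ implies that $\C_n=\C_0$ eventually and that $\eta_n\to\eta_0$. It suffices to consider a subsequence along which $\C_n=\C$ is constant and each $(a_j,m_j,c_j)$ converges in $[0,\infty]\times[0,1]\times[0,1]$.

Since $(1-c_j)m_j$ has a positive limit, the limiting values satisfy $m_j>0$ and $c_j<1$. If $i$ and $j$ are in the same cluster of $\C_0$, the observable ratio $M_{ij}/(M_iM_j)$ has a limit greater than $1$, by Lemma~\ref{lem:pair}(a). So $i$ and $j$ are in the same cluster of $\C$, and neither has $a=0$ or $m=1$ in the limit. The limit is thus an extended parameter, and on each cluster of $\C_0$ it gives the true marginal law under the one-ability model. By Theorem~\ref{thm:ident}(i), it equals $\eta_0$. If a cluster of $\C$ contained items $i,j$ from different clusters of $\C_0$, their ratio would have a limit greater than $1$, whereas it equals $1$ under $P_0$. Hence $\C=\C_0$.

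The map $\eta\mapsto P_{\C_0,\eta}$ is smooth, and it is polynomial in the guessing parameters, so it extends smoothly across $c_j=0$. Its derivative at $\eta_0$ is injective, by Theorem~\ref{thm:ident} applied to the margin of each cluster. The stated bound therefore holds in a neighborhood of $\eta_0$. By the preceding paragraph, $\|P_{\C,\eta}-P_0\|_1\le\epsilon$ forces $\C=\C_0$ and places $\eta$ in this neighborhood when $\epsilon$ is small.

\medskip\noindent\emph{Part (ii).} Let $\hat P$ be the empirical law of the response vectors. The likelihood of a law $P$ is proportional to $\exp\{-n\KL(\hat P;P)\}$, and
\begin{equation}\label{eq:kl}
\tfrac12\|\hat P-P\|_1^2\ \le\ \KL(\hat P;P)\ \le\ \sum_\xi\frac{\{\hat P(\xi)-P(\xi)\}^2}{P(\xi)} .
\end{equation}
Decrease $\epsilon$ so that the prior density is bounded above and away from zero on $\{\|\eta-\eta_0\|_2\le L\epsilon\}$. We work on the event $\|\hat P-P_0\|_1\le\Lambda/\sqrt n$, whose probability is arbitrarily close to one, uniformly in $n$, when $\Lambda$ is large.

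By the upper bound in \eqref{eq:kl}, $n\KL(\hat P;P_{\C_0,\eta})$ is bounded on $\{\|\eta-\eta_0\|_2\le n^{-1/2}\}$. The integral of $\exp\{-n\KL\}$ against the prior is therefore at least a constant multiple of $n^{-3D/2}$. By the lower bound in \eqref{eq:kl}, parameters with $\|P_{\C,\eta}-P_0\|_1>\epsilon$ contribute at most $e^{-n\epsilon^2/8}$ to this integral for large $n$.

All other parameters have $\C=\C_0$, by part (i). Those among them with $\|\eta-\eta_0\|_2>\rho_n/\sqrt n$ satisfy $\|\hat P-P_{\C_0,\eta}\|_1\ge\|\eta-\eta_0\|_2/(2L)$ once $\rho_n\ge2L\Lambda$. Their contribution is at most a constant multiple of
\[
\int_{\|u\|_2>\rho_n/\sqrt n}e^{-n\|u\|_2^2/(8L^2)}\,du=o(n^{-3D/2}).
\]
This proves (ii).

\medskip\noindent\emph{Part (iii).} By \eqref{eq:kl}, every $(\C,\eta)$ whose likelihood is at least that of $(\C_0,\eta_0)$ satisfies
\[
\|\hat P-P_{\C,\eta}\|_1^2\le2\KL(\hat P;P_0)=O_P(1/n).
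\]
By part (i), with probability tending to one all such parameters have $\C=\C_0$ and lie within $O_P(n^{-1/2})$ of $\eta_0$. They then lie in a compact subset of the parameter space, on which the maximum is attained.

The last assertion follows from the theorem of \citet{birch1964} for multinomial models. It gives asymptotic normality of the maximum likelihood estimator, with the inverse information as covariance, provided that the true parameter is interior, the cell probabilities are positive and differentiable there with a Jacobian of full column rank, and the inverse parametrization is continuous at $P_0$. The parameter is interior when all guessing parameters are positive, and the other conditions were verified above. \qed

\begin{thebibliography}{99}

\bibitem[Allman et~al.(2009)]{allman2009}
Allman, E.~S., C.~Matias, and J.~A. Rhodes (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{The Annals of Statistics} 37, 3099--3132.

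\bibitem[Anderson and Rubin(1956)]{anderson1956}
Anderson, T.~W. and H.~Rubin (1956). Statistical inference in factor analysis. In \emph{Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, Volume 5, 111--150.

\bibitem[Birch(1964)]{birch1964}
Birch, M.~W. (1964). A new proof of the Pearson--Fisher theorem. \emph{The Annals of Mathematical Statistics} 35, 817--824.

\bibitem[Birnbaum(1968)]{birnbaum1968}
Birnbaum, A. (1968). Some latent trait models and their use in inferring an examinee's ability. In F.~M. Lord and M.~R. Novick, \emph{Statistical Theories of Mental Test Scores}. Addison-Wesley.

\bibitem[Bock and Aitkin(1981)]{bock1981}
Bock, R.~D. and M.~Aitkin (1981). Marginal maximum likelihood estimation of item parameters: Application of an EM algorithm. \emph{Psychometrika} 46, 443--459.

\bibitem[Cui and Xu(2026)]{cui2026}
Cui, C. and G.~Xu (2026). Identifiability of latent variable models with flexible latent distributions. arXiv:2611.23052.

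\bibitem[Douglas(2001)]{douglas2001}
Douglas, J.~A. (2001). Asymptotic identifiability of nonparametric item response models. \emph{Psychometrika} 66, 531--540.

\bibitem[Fang et~al.(2021)]{fang2021}
Fang, G., J.~Guo, X.~Xu, Z.~Ying, and S.~Zhang (2021). Identifiability of bifactor models. \emph{Statistica Sinica} 31, 2309--2330.

\bibitem[He(2024)]{he2024}
He, Y. (2024). Extended asymptotic identifiability of nonparametric item response models. \emph{Psychometrika} 89.

\bibitem[Karlin and Novikoff(1963)]{karlin1963}
Karlin, S. and A.~Novikoff (1963). Generalized convex inequalities. \emph{Pacific Journal of Mathematics} 13, 1251--1279.

\bibitem[Lord(1980)]{lord1980}
Lord, F.~M. (1980). \emph{Applications of Item Response Theory to Practical Testing Problems}. Erlbaum.

\bibitem[Maris and Bechger(2009)]{maris2009}
Maris, G. and T.~Bechger (2009). On interpreting the model parameters for the three parameter logistic model. \emph{Measurement} 7, 75--88.

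\bibitem[Noventa et~al.(2024)]{noventa2024}
Noventa, S., S.~Ye, A.~Kelava, and A.~Spoto (2024). On the identifiability of 3- and 4-parameter item response theory models from the perspective of knowledge space theory. \emph{Psychometrika} 89.

\bibitem[Pan et~al.(2022)]{pan2022}
Pan, T., W.~Shen, C.~P. Davis-Stober, and G.~Hu (2022). Precision education: A Bayesian nonparametric approach for handling item and examinee heterogeneity in assessment data. arXiv:2211.11888.

\bibitem[Pr\'ekopa(1973)]{prekopa1973}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.

\bibitem[San Mart\'in et~al.(2015)]{sanmartin2015}
San Mart\'in, E., J.~Gonz\'alez, and F.~Tuerlinckx (2015). On the unidentifiability of the fixed-effects 3PL model. \emph{Psychometrika} 80, 450--467, with an erratum.

\bibitem[San Mart\'in et~al.(2013)]{sanmartin2013}
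San Mart\'in, E., J.-M. Rolin, and L.~M. Castro (2013). Identification of the 1PL model with guessing parameter: Parametric and semi-parametric results. \emph{Psychometrika} 78, 341--379.

\bibitem[Stein(1986)]{stein1986}
Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics.

\bibitem[Teicher(1963)]{teicher1963}
Teicher, H. (1963). Identifiability of finite mixtures. \emph{The Annals of Mathematical Statistics} 34, 1265--1269.

\bibitem[Wei and Nguyen(2022)]{wei2022}
Wei, Y. and X.~Nguyen (2022). Convergence of de Finetti's mixing measure in latent structure models for observed exchangeable sequences. \emph{The Annals of Statistics} 50, 1859--1889.

\bibitem[Wu(2016)]{wu2016}
Wu, H. (2016). A note on the identifiability of fixed-effect 3PL models. \emph{Psychometrika} 81, 1093--1097.

\end{thebibliography}

\end{document}
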